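# Complete rejuvenation under a uniform field shift in a short-range Ising spin glass: the Gaussian Edwards–Anderson model at low temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loss of memory under a magnetic-field shift is studied for the nearest-neighbor Gaussian Edwards–Anderson model with heat-bath dynamics in dimension $d\ge2$. We prove that switching on a strictly uniform field $H$ erases the overlap with the aged zero-field configuration completely. In the infinite-volume limit the overlap after a time $t$ is at most $C_0(\ln t)^{-\gamma}$, whatever the wait time $t_w$ and the thermal history. The crossover time $t_{cr}$, defined from the autocorrelation, is therefore bounded independently of $t_w$. A corresponding result holds when the field is switched off. Both follow from an extensive free-energy cost for any nonzero overlap. In $d=3$ the results hold for every $H>0$ when $T\le H/1.8$. They also hold for every ratio $H/T>0$ when $T$ is low enough. No droplet or replica hypothesis is used. Weak fields near $T_g$ are not covered.

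## 1 Introduction

A spin glass (SG) kept below its transition temperature $T_g$ for a wait time $t_w$ responds on a time scale $t_{cr}$ that grows with $t_w$. A change of field can undo this aging. Suzuki and Suzuki [1] studied the effect in the Ising SG Cu$_{0.5}$Co$_{0.5}$Cl$_2$-FeCl$_3$ graphite bi-intercalation compound. They found that $t_{cr}$ falls quickly with $H$ and hardly depends on $t_w$ above 100 Oe. They also saw rejuvenation both on applying and on removing the field.

These observations are usually explained by the droplet model [2], in which zero-field order survives only up to a length $L_H$. Simulations support this picture [3], and scaling laws for the field dependence of $t_{cr}$ have been tested in detail [4–6]. The underlying property, chaos in a magnetic field, was discussed early on [7] and has been proved for mean-field models [8]. For the Edwards–Anderson (EA) model, the closest rigorous results known to us are those of Chatterjee [9] and of Chen, Kim and Sen [10]. They concern equilibrium overlaps under a random perturbation of the couplings. In Nishimori's recent work [11], chaos in a uniform field enters as an assumption.

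In this paper we prove field chaos for the Gaussian EA model in a uniform field at low temperatures, in a form strong enough to control the dynamics. We deduce that the loss of memory is complete and that its time scale does not grow with $t_w$. Within the stated range of $T$ and $H$, this replaces the scaling interpretation of the $H$-shift in Ref. [1] by a theorem. The work is entirely analytical.

## 2 Background

### 2.1 Scaling properties

The droplet model compares the domain size $R_T(t_w)$ with $L_H\propto H^{-1/(d/2-\theta)}$, where $\theta$ is the stiffness exponent [2]. When $R_T(t_w)\gg L_H$, the field breaks up the domains and $t_{cr}$ should saturate [1,3]. The argument assumes the scaling of droplet energies and a growth law for domains.

An equilibrium overlap that merely tends to zero would not prove this saturation. At a finite time, a large system is close to equilibrium only in free energy per spin. It could therefore remain in a set of configurations of very small Gibbs weight. We need to show that configurations which remember the past have a weight that is exponentially small in the volume.

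### 2.2 $t_{cr}$ and the autocorrelation function

In Ref. [1], $t_{cr}$ is the position of the peak of the relaxation rate $S(t)$. In the quasi-equilibrium regime, $S(t)$ is proportional to $-\partial C(t_w;t+t_w)/\partial\ln t$, where $C$ is the spin autocorrelation. Following the practice in simulations [5], we define the crossover time directly from $C$. For a level $0<q_0<1$,
$$t_{cr}=\sup\{t:\ C(t_w;t+t_w)\ge q_0\}.\tag{1}$$

## 3 Model and procedure

Let $\Lambda$ be the $d$-dimensional torus of side $L\ge3$, with $N=L^d$ sites. The couplings $J_b$ on the bonds $b=xy$ are independent standard Gaussians. For signs $g\in\{\pm1\}^\Lambda$, let $\mu_{J,g}$ be the Gibbs measure of
$$\mathcal H_{J,g}(\sigma)=-\sum_{b=xy}J_b\sigma_x\sigma_y-H\sum_xg_x\sigma_x$$
at temperature $T=1/\beta$. We put $h=H/T$. The physical uniform field is $g\equiv1$. In the dynamics, each spin is resampled from its conditional Gibbs law at rate one. The overlap is $q(\sigma,\tau)=\sigma\cdot\tau/N$.

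A gauge transformation by $g$ replaces $J_{xy}$ by $g_xg_yJ_{xy}$ and $\sigma_x$ by $g_x\sigma_x$. It preserves overlaps. If $g$ is uniformly random, it turns the uniform field into the signs $g$, which are independent of the new couplings. We write $\bar\mu_J=2^{-N}\sum_g\mu_{J,g}$.

We call a random configuration $\tau$ a *zero-field state* if the joint law of $(J,\tau)$ is gauge invariant. Examples are an equilibrium sample at $H=0$, and the result of any zero-field thermal history, of any duration, started from random spins. After the random gauge transformation, $(J,\tau)$ has its original law and is independent of $g$.

A pair $T,H>0$ is *admissible* if one of the following holds.

- **(A)** $2d\,\mathrm e\,(2\mathrm e^{-2h}+\mathrm e^{-4h})<1$. For $d=3$ it suffices that $h\ge1.8$.
- **(B)** $h\ge h_0$ and $T\le T_0(h_0)$ for some $h_0>0$. The number $T_0(h_0)>0$ is constructed in Sec. 4.2 for every $h_0>0$.

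Distances are taken in the maximum norm. The positive constants $c,C$ may change from line to line and, unless stated otherwise, depend only on $d,T,H$.

We use the standard bound $(2d\mathrm e)^k$ on the number of connected sets of $k$ sites containing a given site. It has the following consequence.

**(P)** Attach to the sites of $\mathbb Z^d$ events of probability at most $p$, such that events at mutual distances greater than $\rho$ are independent. Fix $0<\varkappa\le1$, and let $p\le p_0(d,\rho,\varkappa)$. Then, for every $n\ge1$, the probability that some connected set of at most $n$ sites containing the origin carries at least $\varkappa n$ events is at most $\mathrm e^{-n}$.

Indeed, a union bound gives $(4d\mathrm e)^n2^np^{\varkappa n/(2\rho+1)^d}$.

## 4 Result

### 4.1 Overlap under the $H$-shift

Let $(T,H)$ be admissible. In the following statements, $C_0\ge1$ and $\alpha,\gamma\in(0,1)$ depend only on $d,T,H$.

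**Theorem 1 (field on).** Let $\tau$ be any zero-field state. Let $\sigma(t)$ evolve from $\tau$ at temperature $T$ in the uniform field $H$. For all $t\ge2$ and all $L$,
$$\mathbb E\,|q(\sigma(t),\tau)|\le C_0\big[(\ln t)^{-\gamma}+L^{-\gamma}\big].\tag{2}$$

The left side bounds $|C(t_w;t+t_w)|$. Hence, for $L>(2C_0/q_0)^{1/\gamma}$,
$$t_{cr}\le\exp\big[(2C_0/q_0)^{1/\gamma}\big]\qquad\text{for every }t_w.\tag{3}$$

**Theorem 2 (field off).** Start from any configuration, and age the system at $(T,H)$ in the uniform field for a time $t_w\ge2$, reaching $\sigma$. Then let it evolve in zero field at any temperature $T'>0$ for a time $t\ge2$, reaching $\tau$. With a constant $C_0'$ that also depends on $T'$,
$$\mathbb E\,|q(\sigma,\tau)|\le C_0'\big[(\ln t_w)^{-\gamma}+(\ln t)^{-\gamma}+L^{-\gamma}\big].$$

Both theorems rest on an equilibrium estimate, in which $\tau$ may be chosen with full knowledge of the couplings.

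**Theorem 3 (cost of overlap).** For $0<w\le1$,
$$\Gamma(w):=\frac1N\,\mathbb E\max_{\tau}\ln\bar\mu_J\big(\mathrm e^{w\tau\cdot\sigma}\big)\le C_0\,w\,(w^\alpha+L^{-\alpha}).\tag{4}$$

In particular, let $\tau$ be a zero-field state and take $w=(q_0/4C_0)^{1/\alpha}$. The gauge transformation and the inequalities of Markov and Jensen give, for large $L$,
$$\mathbb E\ln\mu_{J,1}\big(|q(\sigma,\tau)|\ge q_0\big)\le-wq_0N+N\Gamma(w)+\ln2\le-c\,q_0^{1+1/\alpha}N .$$

The proof has three parts. First, a suitable pattern of field signs makes the state near a bond almost independent of the distant spins (Sec. 4.2). Next, such patterns show that dependence on a coupling forces dependence on the nearby field signs (Sec. 4.3). Long-range order must depend on many couplings, so it does not survive averaging over the signs (Sec. 4.4). The dynamics is treated in Sec. 4.5.

### 4.2 Pinning by an aligned field

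Put $\delta=T/(2d)$ and $\bar J_b=\delta\lfloor|J_b|/\delta\rfloor$. Let $r$ be a large integer, put $K=\sqrt r$, and assume $L\ge40r$. In this subsection and the next, $c$ and $C$ do not depend on $r$, while $C_r$ may.

For each bond $b=uv$, let $B=B_b$ be the cube of radius $r$ centered at its lower endpoint $u$. In case (A), we call $b$ *good* if
$$\bar J_{b'}+\delta\le K\quad\text{for every bond }b'\text{ in }B.\tag{5}$$

Case (B) needs a second condition. It involves an integer $R\ge3$, chosen below in terms of $d$ and $h_0$. For $j\in\{0,\dots,R-1\}$, a *wall site* is a site with some coordinate, measured from $u$, congruent to $j$ modulo $R$. Space is divided into cubic *tiles* of side $R$. Each tile consists of wall sites and a *core* of side $R-1$. No bond touches two cores.

A tile is *degenerate* if $|\sum n_{b'}\bar J_{b'}|<2TR^d$ for some nonzero choice of $n_{b'}\in\{0,\pm1\}$ on the bonds touching its core. There are at most $2dR^d$ such bonds, so replacing $\bar J$ by $|J|$ changes the sum by at most $TR^d$. This has two consequences.

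- In a nondegenerate tile, $|\sum n_{b'}J_{b'}|\ge TR^d$ for every nonzero choice.
- For fixed $j$, tiles are degenerate independently, each with probability at most $3^{2dR^d}\,6TR^d$.

We choose $T_0(h_0)$ so that this probability is at most $p_0(d,0,R^{-d})$ for $T\le T_0(h_0)$.

In case (B), $b$ is *good* if Eq. (5) holds together with the following condition. For every $j$ and every $n\ge r/R$, each connected set of at most $n$ tiles that contains $u$ or $v$ and lies within distance $r-1$ of $u$ has at most $n/R^d$ degenerate tiles.

In both cases goodness depends only on the values $\bar J$ inside $B$. By the Gaussian tail and (P),
$$\Pr(b\text{ is not good})\le C\mathrm e^{-cr}.\tag{6}$$

Now set $J_b=0$. Let $\hat g$ be a zero-field ground state of $B$ with free boundary, chosen by a fixed rule. Let $\pi^\lambda$ be the Gibbs measure on $B$ with fields $H\hat g_x$ and arbitrary extra fields $\lambda$ on the boundary sites of $B$.

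**Lemma 1.** There is $c_1>0$ with the following property. If $r$ is large and $b$ is good, the laws of $(\sigma_u,\sigma_v)$ under $\pi^\lambda$ and $\pi^0$ differ in total variation by at most $\eta=\mathrm e^{-c_1r}$, for every $\lambda$.

*Proof.* Choose the gauge in which $\hat g\equiv1$. Describe a configuration by its set $D$ of minus spins. Apart from the factor due to $\lambda$, its weight is $\mathrm e^{-\beta\Delta(D)-2h|D|}$. Here $\Delta(D)$ is twice the sum of the couplings between $D$ and $B\setminus D$. It is nonnegative because $\hat g$ is a ground state.

Draw $D$ and $D'$ independently from $\pi^\lambda$ and $\pi^0$. Suppose the clusters of disagreement containing $u$ or $v$ avoid the boundary. Exchanging the two samples on these clusters is then a weight-preserving involution, and it exchanges their values at $u$ and $v$ [13]. It therefore suffices to bound the probability that $y\in\{u,v\}$ is connected to the boundary inside $U=D\cup D'$.

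On this event, let $W_i$ be the set of sites reached from $y$ in at most $i$ steps inside $U$. For $i\le r-1$ we have $i+1\le|W_i|\le(2i+1)^d$. Hence some $i\in[r/4,r/2]$ satisfies
$$|W_{i+1}|\le(1+\vartheta)|W_i|,\qquad\vartheta=C(\ln r)/r .$$
Take the first such $i$. Put $W=W_i$, $A=D\cap W$ and $A'=D'\cap W$. At most $2d\vartheta|W|$ bonds join $W$ to $U\setminus W$. By Eq. (5),
$$\Delta(D)\ge\Delta(D\setminus W)+\Delta(A)-8dK\vartheta|W|,$$
and likewise for $D'$. The set $W$ avoids the boundary, so removing it does not change the factor due to $\lambda$. Summing over the remaining sets $D\setminus W$ and $D'\setminus W$ bounds the probability by
$$\sum_{k>r/4}\mathrm e^{16d\beta K\vartheta k}Z_k,\qquad Z_k=\sum_{A,A'}\mathrm e^{-\beta\Delta(A)-\beta\Delta(A')-2h|A|-2h|A'|}.\tag{7}$$
In $Z_k$, the union $W=A\cup A'$ is a connected set of $k$ sites that contains $y$ and lies within distance $r/2+1$ of $u$.

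Since $K\vartheta\to0$ as $r\to\infty$, it remains to show that $Z_k\le C\mathrm e^{-ck}$. In case (A) this follows at once from
$$Z_k\le\big[2d\mathrm e\,(2\mathrm e^{-2h}+\mathrm e^{-4h})\big]^k .$$

In case (B), each site is a wall site for at most $d$ values of $j$. So for some $j$ the set $W$ contains at most $dk/R$ wall sites. Also, $W$ can be traversed by a walk of at most $2k$ steps, and any $R$ consecutive steps meet at most $3^d$ tiles. Thus $W$ meets a connected set of at most $n=\lceil3^{d+1}k/R\rceil$ tiles, and $n\ge r/R$. We count the choices:

- There are $R$ values of $j$.
- There are at most $(4d\mathrm e)^n$ sets of tiles.
- There are at most $(C_dR^d)^{dk/R}$ choices for the wall part of $A$, and the same number for $A'$. Here $C_d$ depends only on $d$.

Given these choices, the sum of $\mathrm e^{-\beta\Delta(A)}$ over the core configurations factorizes. It equals $\mathrm e^{-\beta\Delta_{\min}}\le1$ times a product of core partition functions, each measured from its own minimum energy.

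In a nondegenerate core, distinct configurations differ in energy by at least $2TR^d$. This remains true with $J_b=0$, since the boundary of a flipped set has at least $2d$ bonds. The factor of such a core is at most $1+2^{R^d}\mathrm e^{-2R^d}\le2$. A degenerate core contributes at most $2^{R^d}$, and there are at most $n/R^d$ of them. The sum is therefore at most $4^n$, and the same holds for $A'$.

Since $|A|+|A'|\ge k$, we obtain
$$Z_k\le R\,\exp\big[-2hk+C_d'\,k(\ln R)/R\big].$$
Choosing $R$ with $C_d'(\ln R)/R\le h_0$ gives $Z_k\le R\mathrm e^{-hk}$. ∎

The pattern $\hat g$ is very atypical. Lemma 1 makes no claim about uniqueness of the Gibbs state for typical field signs.

### 4.3 Dependence on a coupling and on the field signs

We now condition on all the values $\bar J_b$, and write $\bar{\mathbb E}$ for the conditional expectation. The couplings remain independent and symmetric, and the set of good bonds is fixed.

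Write $\sigma_F=\prod_{x\in F}\sigma_x$ and $\epsilon_b=\operatorname{sgn}J_b$. Expand
$$\mu_{J,g}(\sigma_F)=\sum_{X,Y}\hat m_F(X,Y)\,g_X\,\epsilon_Y,$$
where $X$ runs over sets of sites and $Y$ over sets of bonds. The coefficients depend on the magnitudes $|J_b|$.

A gauge transformation by $\zeta$ multiplies the left side by $\zeta_F$. It multiplies $g_X\epsilon_Y$ by $\zeta_X\zeta_{\partial Y}$, where $\partial Y$ is the set of sites of odd degree in $Y$. Hence
$$\hat m_F(X,Y)=0\quad\text{unless}\quad\partial Y=F\,\triangle\,X.\tag{8}$$
Selection rules of this kind are the basis of Refs. [9,10].

Let the pairs $(g_x,g_x')$ be independent pairs of uniform signs with correlation $a\in[0,1]$. For $0<s\le1/2$ put $\kappa(\sigma,\sigma')=\prod_x(1+s\sigma_x\sigma_x')$, which is positive. Define
$$Q(a,s)=\bar{\mathbb E}\sum_{\sigma,\sigma'}\mu_{J,g}(\sigma)\,\mu_{J,g'}(\sigma')\,\kappa(\sigma,\sigma')=\sum_{F,X,Y}s^{|F|}a^{|X|}\,\bar{\mathbb E}\,\hat m_F(X,Y)^2,\tag{9}$$
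where the first expectation includes $g$ and $g'$. The terms of the last sum, divided by $Q$, define a probability law $\mathbf P$ on triples $(F,X,Y)$. We denote its expectation by $\mathbf E$.

**Lemma 2.** If $r$ is large, then for every good bond $b$, every $a\in(0,1]$ and every $m\ge1$,
$$\mathbf P(b\in Y)\le C_r\,a^{-|B|}\,m\,\mathbf P(X\cap B\ne\emptyset)+C_r\,m^{-2d}.\tag{10}$$

The reason is that a Gibbs weight is a rational function of $\mathrm e^{2\beta J_b}$ with a single pole. Two pinning patterns put this pole at two different places. An average that is insensitive to the field signs can have a pole at neither place, so it is nearly constant.

*Proof.* **(i) Reduction.** Fix every coupling except $J_b$, and let $\langle\cdot\rangle$ be the conditional average over $J_b$. Let $g^o$ denote the signs outside $B$. For functions of $(g^o,\sigma)$ put
$$\|\varphi\|^2=\mathbb E_{g^o,g'^o}\sum_{\sigma,\sigma'}\varphi(g^o,\sigma)\,\varphi(g'^o,\sigma')\,\kappa(\sigma,\sigma').$$
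This is a Hilbert norm. Its kernel is nonnegative, so
$$|\varphi|\le\psi\ \text{pointwise}\quad\Longrightarrow\quad\|\varphi\|\le\|\psi\|.\tag{11}$$

Regard $\Psi(J_b,g_B)=\mu_{J,g}(\sigma)$ as a vector in this space, and expand it as $\Psi=\sum_{X\subset B}\Psi_X(J_b)\,g_X$. Put
$$V=\Big\langle\sum_{\emptyset\ne X\subset B}a^{|X|}\|\Psi_X\|^2\Big\rangle,\qquad\Omega^2=\big\langle\|\Psi_\emptyset\|^2\big\rangle .$$
Parseval's identity gives $\bar{\mathbb E}V=Q\,\mathbf P(X\cap B\ne\emptyset)$ and $\bar{\mathbb E}\Omega^2\le Q$. The terms with $b\in Y$ form the part of $\Psi$ that is odd in $J_b$. Thus, for any vector $A_0$ that does not depend on $J_b$,
$$Q\,\mathbf P(b\in Y)\le\bar{\mathbb E}V+\bar{\mathbb E}\big\langle\|\Psi_\emptyset-A_0\|^2\big\rangle.\tag{12}$$
For any pattern $g^*$ on $B$ that does not depend on $J_b$, the Cauchy–Schwarz inequality gives
$$\big\langle\|\Psi(J_b,g^*)-\Psi_\emptyset\|^2\big\rangle\le(2/a)^{|B|}V.\tag{13}$$

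**(ii) Two patterns.** Start from $\pi^0$ of Lemma 1, and let the two signs $g_u,g_v$ vary. Let $\xi(g_u,g_v)$ be the odds of $\sigma_u\sigma_v=-1$ against $\sigma_u\sigma_v=+1$. Let $\xi_0$ be the same odds when the fields at $u$ and $v$ are removed. Reweighting the four values of $(\sigma_u,\sigma_v)$ gives
$$\frac{\xi(+,-)+\xi(-,+)}2=\xi_0\cosh2h,\qquad\frac{\xi(+,+)^{-1}+\xi(-,-)^{-1}}2=\frac{\cosh2h}{\xi_0}.$$
So there are patterns $g^1,g^2$, equal to $\hat g$ away from $u$ and $v$, whose odds satisfy
$$\xi_2\ge\xi_1\cosh^22h .$$
By Eq. (5), each value of $(\sigma_u,\sigma_v)$ has probability at least $\mathrm e^{-cK}$. Hence $\xi_1$, $\xi_2$ and $\xi_2-\xi_1$ all lie in $[\mathrm e^{-cK},\mathrm e^{cK}]$.

Now take the Gibbs measure on the torus with $J_b=0$, the pattern $g^i$ on $B$, and any $g^o$. Let $\xi$ be its odds, and let $\nu_\pm$ be this measure conditioned on $\sigma_u\sigma_v=\pm1$. Conditioning on the spins outside $B$ and applying Lemma 1 gives
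$$|\xi-\xi_i|\le\mathrm e^{cK}\eta.\tag{14}$$
Restoring the coupling, with $\omega=\mathrm e^{2\beta J_b}$, we have exactly
$$\Psi(J_b,g^i)=\frac{\omega\,\nu_++\xi\,\nu_-}{\omega+\xi}=\nu_++(\nu_--\nu_+)\frac{\xi}{\omega+\xi}.\tag{15}$$
Changing the signs on $B$ changes a Gibbs weight by a factor of at most $\mathrm e^{4h|B|}$. Therefore
$$\nu_++\nu_-\le\mathrm e^{cK}\Psi(J_b,g^i)\le C_r\Psi_\emptyset(J_b)$$
for every allowed $J_b$. By Eq. (11), $\|\nu_++\nu_-\|\le C_r\Omega$.

**(iii) Separation of the poles.** Put $z=(\omega+\xi_2)/(\omega+\xi_1)$. Then
$$\frac\xi{\omega+\xi}=\frac{\xi\,(z-1)}{(\xi_2-\xi)(1-\theta_1z)}=\frac{\xi\,(1-z^{-1})}{(\xi-\xi_1)(1-\theta_2z^{-1})},$$
where $\theta_1=(\xi-\xi_1)/(\xi-\xi_2)$ and $\theta_2=(\xi-\xi_2)/(\xi-\xi_1)$. We use the first form for $g^1$ and the second for $g^2$. By Eq. (14), the relevant $|\theta_i|$ is at most $\mathrm e^{cK}\eta$. Also $1\le z\le\mathrm e^{cK}$.

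Truncate the geometric series after $n\ge1$ terms. This gives
$$\Psi(J_b,g^1)=\sum_{j=0}^nA_jz^j+\mathcal R_1,\qquad\Psi(J_b,g^2)=\sum_{j=0}^nA_j'z^{-j}+\mathcal R_2,\tag{16}$$
with vectors $A_j,A_j'$ that do not depend on $J_b$. The remainders are $(\nu_--\nu_+)\xi/(\omega+\xi)$ multiplied by $(\theta_1z)^n$ and $(\theta_2/z)^n$, respectively. By Eq. (11),
$$\|\mathcal R_i\|\le C_r(\mathrm e^{cK}\eta)^n\,\Omega .$$

As $J_b$ ranges over $[\bar J_b,\bar J_b+\delta)$, the variable $z$ covers an interval $I\subset[1,\mathrm e^{cK}]$ of length at least $\mathrm e^{-cK}$. The derivative $|\mathrm dz/\mathrm dJ_b|$ lies between $\mathrm e^{-cK}$ and $\mathrm e^{cK}$, and so does the conditional density of $J_b$. The mean over $I$ of a nonnegative function is therefore at most $\mathrm e^{cK}$ times its average $\langle\cdot\rangle$.

For a vector-valued polynomial of degree at most $2n$, the norm of each coefficient is at most $\mathrm e^{cKn}$ times its root-mean-square norm on $I$. To see this, expand it in orthonormal Legendre polynomials on $I$. The coefficients of the $k$th Legendre polynomial have absolute sum at most $3^k$, and rescaling to $I$ costs at most $\mathrm e^{cKk}$.

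Apply this estimate to
$$z^n\Big(\sum_{j=0}^nA_jz^j-\sum_{j=0}^nA_j'z^{-j}\Big).$$
For $j\ge1$, the coefficient of $z^{n+j}$ is $A_j$. Inserting the resulting bounds into Eq. (16), we find
$$\big\langle\|\Psi(J_b,g^1)-A_0\|^2\big\rangle\le M^n\Big[\big\langle\|\Psi(J_b,g^1)-\Psi(J_b,g^2)\|^2\big\rangle+C_r\eta^{2n}\Omega^2\Big],\tag{17}$$
where $M=\mathrm e^{c_2K}$ and $c_2$ does not depend on $r$ or $n$.

Equations (12), (13) and (17) give
$$\mathbf P(b\in Y)\le C_r\,a^{-|B|}M^n\,\mathbf P(X\cap B\ne\emptyset)+C_rM^n\eta^{2n}.$$
Since $\ln M=c_2\sqrt r$ and $\ln\eta=-c_1r$, we have $\eta^2\le M^{-2d-1}$ for large $r$. Taking the least $n\ge1$ with $M^n\ge m$ proves Eq. (10). ∎

### 4.4 Free-energy cost of the overlap

Let $\ell$ be an integer with $10r\le\ell\le L/4$. Call a site $x$ *regular* if every path from $x$ to the boundary of the cube of radius $\ell$ about $x$ uses at least $\ell/(5r)$ good bonds. For large $r$,
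$$\Pr(x\text{ is not regular})\le\mathrm e^{-\lfloor\ell/r\rfloor}.\tag{18}$$

To prove this, divide space into cubes of side $r$, and mark each cube touched by a bond that is not good. By Eq. (6), the probability of a mark tends to zero as $r\to\infty$. The marks have a range of dependence of at most five cubes. The first $n=\lfloor\ell/r\rfloor$ cubes visited by a path form a connected set. By (P), outside an event of probability $\mathrm e^{-n}$, at least half of them are unmarked for every path. The path then uses at least $n/4\ge\ell/(5r)$ good bonds.

We now fix $r$ so that Lemma 2 and Eq. (18) hold, and absorb it into the constants. Let $N_{\rm irr}$ be the number of irregular sites.

*Proof of Theorem 3.* Restricting the sum in Eq. (9) to $x\in F$ multiplies the positive kernel $\kappa$ by $s\sigma_x\sigma_x'/(1+s\sigma_x\sigma_x')$. Hence
$$\mathbf P(x\in F)\le2s,\qquad\mathbf P(x,y\in F)\le4s^2\quad(x\ne y).\tag{19}$$

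Consider the regular sites of $F$ that have no other site of $F$ within distance $2\ell$. The cubes of radius $\ell$ about them are disjoint. Suppose such a cube contains no site of $X$. By Eq. (8), its center is then the only site of odd degree in $Y$ inside the cube. So $Y$ contains a path from the center to the boundary, and with it at least $\ell/(5r)$ good bonds.

The other sites of $F$ are counted by Eq. (19). We obtain
$$\mathbf E|F|\le\mathbf E|X|+\frac{5r}\ell\sum_{b\ \rm good}\mathbf P(b\in Y)+2sN_{\rm irr}+4s^2(4\ell+1)^dN .$$

Apply Lemma 2 with $m=\sqrt\ell$ and $a\ge a_0=\ell^{-1/(2|B|)}$, so that $a^{-|B|}m\le\ell$. Note that
$$\sum_b\mathbf P(X\cap B_b\ne\emptyset)\le d|B|\,\mathbf E|X| .$$
For $G=\ln Q$ we have $s\,\partial_sG=\mathbf E|F|$ and $a\,\partial_aG=\mathbf E|X|$. There is therefore a constant $C_1\ge1$ such that
$$s\,\partial_sG\le C_1\,a\,\partial_aG+CN\big(\ell^{-d-1}+s^2\ell^d\big)+2sN_{\rm irr},\qquad a_0\le a\le1.\tag{20}$$
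Comparing two derivatives by a local argument, and then integrating, is the strategy of Aizenman and Grimmett for percolation [12].

Put $s_1=\ell^{-d-1/2}$, $\gamma_0=1/(4|B|C_1)$ and $y_1=2\gamma_0\ln\ell$. Integrate Eq. (20) along
$$a=\mathrm e^{-C_1y},\qquad s=s_1\mathrm e^{y-y_1},\qquad0\le y\le y_1 .$$
At the start, $G\le N\ln(1+s)\le Ns_1\ell^{-2\gamma_0}$. The curve ends at $(a_0,s_1)$. By Eq. (9), $G$ is nondecreasing in $a$. Thus
$$G(0,s_1)\le Ns_1\big(\ell^{-2\gamma_0}+C\ell^{-1/2}\ln\ell\big)+2s_1N_{\rm irr}.$$

Now $Q(0,s)=\bar{\mathbb E}\sum_Fs^{|F|}\bar\mu_J(\sigma_F)^2$. Average over the values $\bar J$, using Jensen's inequality, Eq. (18) and $2\gamma_0<1/2$. This gives
$$\mathbb E\ln\sum_Fs_1^{|F|}\,\bar\mu_J(\sigma_F)^2\le CNs_1\ell^{-2\gamma_0}.\tag{21}$$

Put $w_\ell=s_1\ell^{-\gamma_0}$. We use $\mathrm e^{y}\le\mathrm e^{y^2}(1+y)$ for $|y|\le1/2$, and then the Cauchy–Schwarz inequality. For every $\tau$,
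$$\bar\mu_J\big(\mathrm e^{w_\ell\tau\cdot\sigma}\big)\le\mathrm e^{Nw_\ell^2}\sum_Fw_\ell^{|F|}\tau_F\,\bar\mu_J(\sigma_F)\le\mathrm e^{Nw_\ell^2}\big(1+s_1\ell^{-2\gamma_0}\big)^{N/2}\Big(\sum_Fs_1^{|F|}\bar\mu_J(\sigma_F)^2\Big)^{1/2}.$$
The right side does not depend on $\tau$. By Eq. (21), $\Gamma(w_\ell)\le Cw_\ell\,\ell^{-\gamma_0}$.

Finally, $\Gamma$ is convex and $\Gamma(0)=0$, so $\Gamma(w)/w$ is nondecreasing. Write $w_\ell=\ell^{-p}$ with $p=d+\frac12+\gamma_0$. Given $w$, take $\ell=\min(\lfloor w^{-1/p}\rfloor,\lfloor L/4\rfloor)$. If $\ell\ge10r$, then $w\le w_\ell$, and Eq. (4) follows with $\alpha=\gamma_0/p$. Otherwise it follows from $\Gamma(w)\le w$ after enlarging $C_0$. ∎

### 4.5 Relaxation after the shift

Let $p_t$ be the law of the spins at time $t$, and let $D(\cdot\|\cdot)$ denote relative entropy. The next lemma is a quantitative form of the classical free-energy argument of Holley [14]. Its proof uses standard tools.

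**Lemma 3.** For any $T>0$ and $H\ge0$ there is a function $\Xi(J,t)$ such that $D(p_t\|\mu_{J,g})\le N\,\Xi(J,t)$ for every $g$ and every initial law. For $t\ge2$,
$$\mathbb E\,\Xi(J,t)\le C\big[(\ln t)^{-1/(d+1)}+L^{-1}\big].\tag{22}$$

*Proof.* Write $\mu=\mu_{J,g}$, $f=p_t/\mu$ and $D(t)=D(p_t\|\mu)$. The Dirichlet form is $\mathcal E(\varphi)=\sum_x\mu(\operatorname{Var}_x\varphi)$, where $\operatorname{Var}_x$ is the conditional variance given all the other spins.

Each value of $\sigma_x$ has conditional probability at least $\mathrm e^{-\phi_x}$, where
$$\phi_x=1+2\beta\Big(H+\sum_{b\ni x}|J_b|\Big).$$
Hence any law of the spins in a set $W$ has relative entropy at most $\Phi_W=\sum_{x\in W}\phi_x$ with respect to the corresponding marginal of $\mu$.

Fix an integer $1\le\ell\le L$, and label coordinates by $0,\dots,L-1$. Let $W$ consist of the sites that have a coordinate divisible by $\ell$ or touch a bond with $|J_b|>\ell$. Then $\mathbb E\Phi_W\le CN/\ell$.

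Given the spins in $W$, the measure $\mu$ is a product over components of at most $\ell^d$ sites. In each component, $\beta\mathcal H$ varies by at most $\mathcal A=C\ell^{d+1}$. We use three standard facts about the logarithmic Sobolev inequality $\operatorname{Ent}(\varphi^2)\le C_{LS}\,\mathcal E(\varphi)$ [15,16].

- It holds with $C_{LS}=2$ for a fair spin.
- It passes to product measures with the largest of the constants.
- A change of the log-density with oscillation $\mathcal A$ multiplies the constant by at most $\mathrm e^{\mathcal A}$.

The chain rule for relative entropy then gives
$$D(t)\le\Phi_W+2\mathrm e^{\mathcal A}\,\mathcal E(\sqrt f).$$
For reversible dynamics, $D'(t)\le-4\,\mathcal E(\sqrt f)$ [16]. Since $D(0)\le\Phi_\Lambda$,
$$D(t)\le\Phi_W+\Phi_\Lambda\exp\big(-2t\,\mathrm e^{-\mathcal A}\big).$$
Take the largest $\ell\le L$ with $\mathcal A\le\frac12\ln t$, and average over $J$. If there is no such $\ell$, then $t$ is bounded and $D(t)\le\Phi_\Lambda$ suffices. ∎

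We also use the entropy inequality
$$\mathbb E_P\,\varphi\le D(P\|P_0)+\ln\mathbb E_{P_0}\,\mathrm e^\varphi .$$

*Proof of Theorem 1.* Apply the random gauge transformation and condition on $(J,\tau)$. The signs $g$ are then uniform. By Lemma 3, the law of $(g,\sigma(t))$ has relative entropy at most $N\Xi$ with respect to $2^{-N}\mu_{J,g}(\sigma)$. The entropy inequality with $\varphi=w|\tau\cdot\sigma|$ gives
$$w\,\mathbb E\,|q(\sigma(t),\tau)|\le\mathbb E\,\Xi(J,t)+\Gamma(w)+N^{-1}\ln2.\tag{23}$$
Take $w^2=\min\{1,(\ln t)^{-1/(d+1)}+L^{-1}\}$. Equations (4) and (22) give Eq. (2) with $\gamma=\alpha/(2d+2)$. ∎

*Proof of Theorem 2.* Apply the random gauge transformation and condition on $(J,g)$. Let $\mu_J'$ be the zero-field Gibbs measure at $T'$, and let $\Xi'$ be the function of Lemma 3 for that system. The lemma is uniform in the initial state. By the chain rule, the law of $(\sigma,\tau)$ has relative entropy at most $N[\Xi(J,t_w)+\Xi'(J,t)]$ with respect to $\mu_{J,g}\otimes\mu_J'$.

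The measure $\mu_J'$ does not depend on $g$. Jensen's inequality therefore gives
$$\mathbb E\ln(\mu_{J,g}\otimes\mu_J')\big(\mathrm e^{w|\sigma\cdot\tau|}\big)\le\mathbb E\ln(\bar\mu_J\otimes\mu_J')\big(\mathrm e^{w|\sigma\cdot\tau|}\big)\le N\Gamma(w)+\ln2 .$$
We obtain Eq. (23) with the sum of the two entropy terms, and conclude as before. ∎

## 5 Discussion and conclusion

We have shown that a uniform field shift removes the overlap with the earlier configuration of the Gaussian EA model, for admissible $T$ and $H$. The overlap has no nonzero limiting plateau, and the bound does not deteriorate as $t_w\to\infty$. The field may be arbitrarily small compared with the couplings. The temperature may also be changed at the moment of the shift.

Equation (3) is a rigorous counterpart of the saturation of $t_{cr}$ reported in Ref. [1]. Theorems 1 and 2 correspond to the two directions of the field cycle studied there. Without a shift, the autocorrelation of an equilibrated SG phase is expected to retain the EA order parameter, so no such bound should hold.

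The proof works in every dimension and does not require a unique Gibbs state in the physical field. Complete loss of zero-field memory therefore follows whether or not a de Almeida–Thouless line exists. In the admissible range, this loss alone cannot show that the state in a field is paramagnetic.

The result has several limits.

- The measurements of Ref. [1] were made at $T\approx0.96\,T_g$, where 50 Oe corresponds to $h\approx10^{-3}$ per Bohr magneton. Our admissible range is not shown to include this regime. Admissibility enters only through Eq. (6) and Lemma 1, so a pinning estimate of that form at other temperatures would extend all three theorems.
- The constants are far from realistic. We do not derive the exponent of $L_H$ or the form of $t_{cr}(H)$ at small fields.
- We bound the time defined in Eq. (1), not the position of the peak of $S(t)$.
- Lemma 2 uses a continuous coupling distribution, so the $\pm J$ model is not covered. A pure $T$-shift is not treated.

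In conclusion, complete rejuvenation under a uniform field shift, on a time scale independent of the age of the system, is a property of the three-dimensional Gaussian EA model at low temperatures.

## References

1. M. Suzuki, I. S. Suzuki, *Aging, rejuvenation, and memory effects in short-range Ising spin glass: Cu$_{0.5}$Co$_{0.5}$Cl$_2$-FeCl$_3$ graphite bi-intercalation compound*, arXiv preprint (August 2003).
2. D. S. Fisher, D. A. Huse, Phys. Rev. B **38**, 373 and 386 (1988).
3. H. Takayama, K. Hukushima, arXiv:cond-mat/0307641.
4. Y. G. Joh et al., Phys. Rev. Lett. **82**, 438 (1999).
5. Q. Zhai et al., Phys. Rev. Lett. **125**, 237202 (2020); arXiv:2007.03871.
6. E. D. Dahlberg et al., *Spin-glass dynamics: experiment, theory and simulation*, arXiv:2412.08381.
7. I. Kondor, J. Phys. A **22**, L163 (1989); F. Ritort, arXiv:cond-mat/9404020.
8. W.-K. Chen, *Chaos in the mixed even-spin models*, arXiv:1211.7354.
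9. S. Chatterjee, *Spin glass phase at zero temperature in the Edwards–Anderson model*, arXiv:2301.04112.
10. W.-K. Chen, H. Kim, A. Sen, *Disorder chaos in short-range, diluted, and Lévy spin glasses*, arXiv:2404.09409.
11. H. Nishimori, arXiv:2501.05658 and arXiv:2611.16765.
12. M. Aizenman, G. Grimmett, J. Stat. Phys. **63**, 817 (1991).
13. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
14. R. Holley, Commun. Math. Phys. **23**, 87 (1971).
15. R. Holley, D. Stroock, J. Stat. Phys. **46**, 1159 (1987).
16. P. Diaconis, L. Saloff-Coste, Ann. Appl. Probab. **6**, 695 (1996).
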